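\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\der}{\partial}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Ll}{{\Lambda,\lambda}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
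\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bethe algebra and Schubert varieties]
{Bethe algebra and intersections of Schubert varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mukhin, Tarasov and Varchenko which
identifies the Bethe algebra of a multiplicity space of the $\gln$ Gaudin model
with the algebra of functions on a scheme-theoretic intersection of Schubert
varieties, and identifies the multiplicity space with the coregular
representation. The highest weights and the distinct complex evaluation
parameters are arbitrary.

The Bethe ansatz is replaced by the expansion of an antisymmetrizer over cosets.
Weyl modules are not needed, and the equality of intersection numbers and tensor
product multiplicities is obtained as a consequence.
\end{abstract}

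\maketitle

\section{Introduction}

The same integers count the intersection points of Schubert varieties in a
Grassmannian and the irreducible summands of a tensor product of $\gln$-modules.
Mukhin, Tarasov and Varchenko \cite{MTV1} lifted this equality to an isomorphism.
They proved that the Bethe algebra of the Gaudin model, acting on a multiplicity
space, is the algebra of functions on the scheme-theoretic intersection of
Schubert varieties for osculating flags, and that the multiplicity space is the
coregular representation of this algebra \cite[Theorem 5.13]{MTV1}. For real
parameters it follows that the Bethe algebra has simple spectrum, and that the
intersection is real and transversal.

The purpose of this paper is to give a short proof of their theorem in its full
generality, see Theorem~\ref{main}. The other isomorphisms of
\cite[Section 5]{MTV1} are recovered in Theorem~\ref{cell} and
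Corollary~\ref{weyl}.

The proof in \cite{MTV1} relies on Talalaev's commutativity theorem \cite{T}, on
three earlier papers about the Bethe ansatz at generic parameters, on the theory
of Weyl modules \cite{CP}, \cite{CL}, on the residue pairing, and on the
classical equality of the two integers. Purbhoo \cite{P} was able to match
eigenspaces with spaces of polynomials without the Bethe ansatz. He factored
$\der^{2n}$ over the group algebra of $S_n$, and proved commutativity separately
by a bijection. Karp and Purbhoo \cite{KP} then found the Pl\"ucker coordinates
of those spaces; for the scheme-theoretic statement about general Schubert
intersections they use \cite{MTV1}. Rybnikov \cite{R} proved an analogue for all
semisimple Lie algebras, in terms of opers, starting from the Feigin--Frenkel
center. A relation to rational Cherednik algebras is developed in \cite{Be}.

\smallskip
Our argument has three steps. Let $V=\C^N$, and let $T$ be the universal
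differential operator on $V(z_1)\otimes\dots\otimes V(z_n)$ with its denominator
cleared. The first step is the identity
\[
(T\psi)'(z_a)=H_a\,(T\psi)(z_a),
\]
valid for every polynomial $\psi$, where $H_a$ is a quadratic Gaudin Hamiltonian.
It is the expansion of an antisymmetrizer over cosets, see Lemma~\ref{key}. By
interpolation, this one identity shows both that the coefficients of $T$ commute
and that $T$ has a full set of polynomial solutions, see Proposition~\ref{poly}.

In the second step, the coefficients of these solutions give a map from the
algebra of functions on a Schubert cell to the Bethe algebra. Comparing graded
characters, we find that the symmetric singular vectors form a free module of
rank one, see Theorem~\ref{cell}.

In the third step, Taylor expansion maps this free module onto the multiplicity
space, which is therefore cyclic. The Schubert conditions hold on it
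scheme-theoretically because an injective linear map between spaces of equal
dimension is bijective, see Lemma~\ref{echelon}. This bounds each tensor product
multiplicity by an intersection number, and the Pieri rule forces equality.

Apart from elementary algebra and basic facts about Schubert cells, the proof
uses only complete reducibility, the Weyl character formula, the Pieri rule for
one box, and the description of intersection multiplicities as lengths.

\smallskip
Several ideas come from earlier work. We take from \cite{MTV1} the plan of
treating formal parameters first, the recursion at infinity, the comparison of
characters, and the separation of the factors of a filtration by their exponents.
Formula \eqref{T} is known from \cite{MTV2}, \cite{MTV4} and is also the starting
point of \cite{P}. We prove it with exterior variables, a standard device for
Capelli identities, cf.\ \cite{IU}. It is shown in \cite{MTV3}, using
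completeness of the Bethe ansatz, that the $H_a$ generate the Bethe algebra and
that the coefficients of $T$ are given by Wilson's Baker--Akhiezer function
\cite{W}. The displayed identity is, in substance, the condition defining that
function. Our contribution is to prove it directly, to derive the theorem from
it, and to shorten the passage to Schubert intersections.

\smallskip
Section~\ref{sec:bethe} treats the Bethe algebra and contains the first step.
Section~\ref{sec:schubert} collects what we need about Schubert cells. The
isomorphisms are established in Section~\ref{sec:iso}, and their consequences in
Section~\ref{sec:app}.

\section{Current algebra and Bethe algebra}
\label{sec:bethe}

\subsection{Universal differential operator}
Let $e_{ij}$ be the matrix units of $\gln$. A \emph{partition} is a sequence of
integers $\mu=(\mu_1\ge\dots\ge\mu_N\ge0)$. Put
\[
|\mu|=\sum_{i=1}^N\mu_i,\qquad d_i(\mu)=\mu_i+N-i,\qquad
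\chi_\mu(m)=\prod_{i=1}^N\bigl(m-d_i(\mu)\bigr).
\]
We write $L_\mu$ for the irreducible $\gln$-module of highest weight $\mu$, and
$M^\sing_\mu$ for the space of vectors of weight $\mu$ in a module $M$ which are
killed by all $e_{ij}$ with $i<j$.

For $g\in\gln$, let $g(u)=\sum_{r\ge0}(g\otimes t^r)u^{-r-1}$, a series with
coefficients in $\gln[t]=\gln\otimes\C[t]$. For a $\gln$-module $M$ and $b\in\C$,
the \emph{evaluation module} $M(b)$ is the space $M$ with $g(u)$ acting as
$g/(u-b)$.

Let $\der=d/du$ and
$\rdet(a_{ij})=\sum_{\si\in S_N}\sgn(\si)\,a_{1\si(1)}\cdots a_{N\si(N)}$. The
\emph{universal differential operator} is
\[
\D=\rdet\bigl(\delta_{ij}\der-e_{ji}(u)\bigr)
=\der^N+\sum_{i=1}^N\sum_{j\ge i}B_{ij}\,u^{-j}\der^{N-i}.
\]
The elements $B_{ij}$ generate the \emph{Bethe algebra} $\B\subset U(\gln[t])$.
We keep the symbols $\D$ and $B_{ij}$ for their images in any representation.
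No properties of $\B$ are assumed.

\subsection{Modules $\V_n$ and $\M_\mu$}
Let $\C[z]=\C[z_1,\dots,z_n]$ and $\V_n=V^{\otimes n}\otimes\C[z]$, graded by the
degree in $z$. It is a $\gln[t]$-module, with $g(u)$ acting as
$\sum_{a=1}^n g^{(a)}/(u-z_a)$, where $g^{(a)}$ acts in the $a$-th tensor factor.
This action commutes with simultaneous permutations of the factors and the
variables. Let $\V_n^S$ be the submodule of $S_n$-invariants. For $|\mu|=n$, put
$\M_\mu=(\V_n^S)^\sing_\mu$. As graded $\gln$-modules,
\begin{equation}\label{decomp}
\V_n^S\cong\bigoplus_{|\mu|=n}L_\mu\otimes\M_\mu .
\end{equation}

For a graded space $M$, let $\ch M=\sum_j q^j\dim M_j$. Put
$(q)_r=\prod_{l=1}^r(1-q^l)$, and $1/(q)_r=0$ for $r<0$.

\begin{lem}\label{char}
With $d_i=d_i(\mu)$, we have
\[
\ch\M_\mu=q^{\sum_i(i-1)\mu_i}\,h_\mu(q),\qquad\text{where}\quad
h_\mu(q)=\frac{\prod_{i<j}(1-q^{d_i-d_j})}{\prod_i(q)_{d_i}} .
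\]
In particular, the lowest nonzero component of $\M_\mu$ is one-dimensional.
\end{lem}

\begin{proof}
The subspace of weight $\nu$ in $\V_n^S$ is isomorphic to the space of polynomials
symmetric in each of $N$ groups of variables, of sizes $\nu_1,\dots,\nu_N$. Its
character is $\prod_i1/(q)_{\nu_i}$. By the Weyl character formula,
$\ch\M_\mu=\det\bigl(1/(q)_{d_i-N+j}\bigr)$. Now
$(q)_{d_i}/(q)_{d_i-r}=\prod_{l=0}^{r-1}(1-q^{d_i-l})$ is a polynomial of degree
$r$ in $q^{d_i}$ with leading coefficient $(-1)^rq^{-\binom r2}$. So by
Vandermonde's formula the determinant equals
$q^{-\binom N3}\prod_{i<j}(q^{d_j}-q^{d_i})/\prod_i(q)_{d_i}$, which is the stated
expression.
\end{proof}

\subsection{Antisymmetrizers}
For $I\subset\{1,\dots,n\}$, put
\[
A_I=\sum_{\si\in S_I}\sgn(\si)\,\si\in\End(V^{\otimes n}),\qquad
P_I(u)=\prod_{a\notin I}(u-z_a),
\]
and let $P=P_\varnothing$. Here the permutations act on the tensor factors only.
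Note that $A_I=0$ for $|I|>N$.

\begin{lem}\label{capelli}
On $\V_n$, the operator $T=P(u)\,\D$ is given by
\begin{equation}\label{T}
T=\sum_{i=0}^NG_i(u)\,\der^{N-i},\qquad
G_i(u)=(-1)^i\sum_{|I|=i}P_I(u)\,A_I .
\end{equation}
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_N$ generate an exterior algebra which commutes with all other
symbols. Put
\[
y_i^a=-\frac1{u-z_a}\sum_{j=1}^N\xi_j\,e_{ji}^{(a)},\qquad
\eta_i=\xi_i\der+\sum_{a=1}^ny_i^a ,
\]
so that $\eta_1\cdots\eta_N=\xi_1\cdots\xi_N\,\D$. The element $y_i^a$
anticommutes with every $\xi_l$, and with $y_l^c$ for $c\ne a$. Since
$e_{ji}e_{ml}=\delta_{im}e_{jl}$ on $V$, we have
\begin{equation}\label{cancel}
y_i^a\,y_l^a+\xi_i\,(y_l^a)'=0 .
\end{equation}

Call a word $x_i\cdots x_N$ \emph{admissible} if each $x_l$ is one of
$\xi_l,y_l^1,\dots,y_l^n$ and no superscript is repeated. We claim that
$\eta_i\cdots\eta_N=\sum x\,\der^{r(x)}$, the sum over admissible words
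$x=x_i\cdots x_N$, where $r(x)$ is the number of $l$ with $x_l=\xi_l$. Indeed,
\[
\eta_{i-1}\,x\,\der^r=\xi_{i-1}x\,\der^{r+1}
+\Bigl(\xi_{i-1}x'+\sum_ay_{i-1}^ax\Bigr)\der^r .
\]
By \eqref{cancel} and the Leibniz rule, $\xi_{i-1}x'$ cancels the terms
$y_{i-1}^ax$ for which the superscript $a$ occurs in $x$. The claim follows by
descending induction on $i$.

An admissible word $x_1\cdots x_N$ with set of superscripts $I$ is determined by
the injection $l\colon I\to\{1,\dots,N\}$ recording their positions. It equals
\[
\xi_1\cdots\xi_N\,(-1)^{|I|}\,\frac{P_I(u)}{P(u)}
\sum_{\si\in S_I}\sgn(\si)\prod_{a\in I}e^{(a)}_{l(\si(a)),\,l(a)} .
\]
This alternating sum vanishes when $l$ is not injective, and its sum over all
maps $l$ is $A_I$.
\end{proof}

Thus $B_{ij}$ acts on $\V_n$ as a linear combination of the $A_I$, whose
coefficients are homogeneous polynomials in $z$ of degree $j-i$ with integer
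coefficients. In particular, it commutes with $\gln$.

\subsection{Multiplicity spaces and exponents}
\label{sec:mult}
From now on we fix a partition $\la$ of $n\ge1$, distinct complex numbers
$b_1,\dots,b_k$, and nonnegative integers $n_1,\dots,n_k$ with sum $n$. The letter
$\La$ denotes a sequence of partitions $(\la^{(1)},\dots,\la^{(k)})$ with
$|\la^{(s)}|=n_s$. Put
\[
U=(V^{\otimes n})^\sing_\la,\qquad
\M_\Ll=\bigl(\otimes_{s=1}^kL_{\la^{(s)}}(b_s)\bigr)^\sing_\la .
\]
Let $\B_\la$ be the image of $\B$ in $\End(U)\otimes\C[z]$. It is a graded algebra
which acts on $\M_\la=(U\otimes\C[z])^{S_n}$.

Let $p=(b_1,\dots,b_1,\dots,b_k,\dots,b_k)\in\C^n$, with $b_s$ repeated $n_s$
times. Setting $z=p$ turns $\V_n$ into $\otimes_sV^{\otimes n_s}(b_s)$. Choose
embeddings $L_{\la^{(s)}}\subset V^{\otimes n_s}$ defined over $\R$. Then $\M_\Ll$
becomes a subspace of $U$, and $\B$ acts on it through $\B_\la$ evaluated at
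$z=p$. Let $\B_\Ll$ be the image of $\B$ in $\End(\M_\Ll)$. It is a quotient of
$\B_\la$.

\begin{lem}\label{exp}
Let $m\ge0$ be an integer.
\begin{enumerate}
\item[(i)] On $U\otimes\C[z]$, we have $\D u^m=\chi_\la(m)\,u^{m-N}+{}$lower
powers of $u$.
\item[(ii)] On $\M_\Ll$, we have
$\D(u-b_s)^m=\chi_{\la^{(s)}}(m)\,(u-b_s)^{m-N}+{}$higher powers of $u-b_s$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{capelli}, the coefficients of $\D$ commute with $\gln$ on
$L_\mu(0)\subset V^{\otimes|\mu|}(0)$, so they are scalars there. We compute them
on the highest weight vector. The term of $\rdet$ indexed by $\si\ne1$ kills this
vector, since its rightmost nondiagonal factor is $-e_{\si(i),i}/u$ with
$\si(i)<i$. Hence, on $L_\mu(0)$,
\[
\D u^m=(\der-\mu_1/u)\cdots(\der-\mu_N/u)\,u^m=\chi_\mu(m)\,u^{m-N}.
\]
Both statements reduce to this one, because the leading term of $e_{ij}(u)$ is
$e_{ij}/u$ at infinity, and at $b_s$ it is $e_{ij}/(u-b_s)$ acting in the factor
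$L_{\la^{(s)}}$.
\end{proof}

\subsection{Gaudin Hamiltonians and polynomial solutions}
Let $K=\C(z_1,\dots,z_n)$ and $z_{ac}=z_a-z_c$. Let $\si_{ac}$ be the
transposition of the tensor factors $a$ and $c$. Put
\[
H_a=\sum_{c\ne a}\frac{1+\si_{ac}}{z_{ac}}\in\End(V^{\otimes n})\otimes K,
\qquad a=1,\dots,n.
\]
Up to scalar summands these are the Hamiltonians of Gaudin \cite{G}. They
commute, since for $a\ne c$,
\[
[H_a,H_c]=\sum_{e\ne a,c}[\si_{ac},\si_{ce}]
\Bigl(\frac1{z_{ac}z_{ce}}-\frac1{z_{ac}z_{ae}}-\frac1{z_{ae}z_{ce}}\Bigr)=0 .
\]

\begin{lem}\label{key}
For $a=1,\dots,n$ and $i=0,\dots,N$, with $G_{N+1}=0$, we have
\begin{equation}\label{rec}
G_{i+1}(z_a)+G_i'(z_a)=H_a\,G_i(z_a).
\end{equation}
Consequently, $(T\psi)'(z_a)=H_a\,(T\psi)(z_a)$ for every polynomial $\psi(u)$
with vector or operator coefficients.
\end{lem}

\begin{proof}
Let $I$ run over the subsets of size $i+1$ which contain $a$. Formula \eqref{T}
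gives
\begin{align*}
(-1)^iG_{i+1}(z_a)&=-\sum_IP_I(z_a)\,A_I,\\
(-1)^iG_i'(z_a)&=\sum_IP_I(z_a)\sum_{c\in I}A_{I\setminus c},\\
(-1)^iH_aG_i(z_a)&=\sum_IP_I(z_a)\sum_{c\in I\setminus a}
(1+\si_{ac})A_{I\setminus c}.
\end{align*}
In the last line we used that, for $J\ni a$, one has $(1+\si_{ac})A_J=0$ if
$c\in J\setminus a$, and $P_J(z_a)/z_{ac}=P_{J\cup c}(z_a)$ if $c\notin J$. So
\eqref{rec} follows from
\[
A_I=A_{I\setminus a}-\sum_{c\in I\setminus a}\si_{ac}\,A_{I\setminus c},
\]
which is obtained by sorting the permutations $\si\in S_I$ according to
$c=\si^{-1}(a)$.

The second statement holds because
$(T\psi)'=P\psi^{(N+1)}+\sum_{i=0}^N(G_{i+1}+G_i')\,\psi^{(N-i)}$ and $P(z_a)=0$.
\end{proof}

Put $d=n+N$. For an algebra $R$, let $R[u]_{<d}$ be the space of polynomials of
degree less than $d$ with coefficients in $R$. Restrict all operators to $U$, and
let $\A\subset\End(U)\otimes K$ be the unital $K$-algebra generated by
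$H_1,\dots,H_n$. It is commutative and finite-dimensional over $K$.

\begin{prop}\label{poly}
We have $G_i\in\A[u]$ and $\B_\la\subset\A$. In particular, $\B_\la$ is
commutative. The kernel of $T$ in $\A[u]_{<d}$ has dimension at least $N\dim_K\A$
over $K$.
\end{prop}

\begin{proof}
We have $G_0=P\in\A[u]$. If $G_i\in\A[u]$, then the $n$ values $G_{i+1}(z_a)$ lie
in $\A$ by \eqref{rec}. Since $\deg G_{i+1}<n$, Lagrange interpolation gives
$G_{i+1}\in\A[u]$. Expanding $G_i/P$ in $u^{-1}$, we get $\B_\la\subset\A$.

Impose on $\psi\in\A[u]_{<d}$ the $n$ linear conditions $(T\psi)(z_a)=0$, each
with values in $\A$. They define a subspace of dimension at least
$(d-n)\dim_K\A$. For $\psi$ in this subspace, $T\psi$ has $n$ double zeros by
Lemma~\ref{key}. But $\deg T\psi<2n$, because $\deg G_i\le n-i$. Hence $T\psi=0$.
\end{proof}

\begin{example}
Let $N=n=2$ and $\la=(1,1)$. Then $\si_{12}=-1$ on $U$, so $H_1=H_2=0$ and
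$T=P\der^2-P'\der+2$. Indeed $(T\psi)'=P\psi'''$ vanishes at $z_1$ and $z_2$. The
kernel of $T$ is spanned by $u^2-z_1z_2$ and $u-(z_1+z_2)/2$.
\end{example}

\section{Schubert cells and their intersections}
\label{sec:schubert}

\subsection{Points of Schubert cells}
Let $\Gr(N,d)$ be the Grassmannian of $N$-planes in $\C[u]_{<d}$. Let $\mu$ be a
partition with $\mu_1\le d-N$, and $\bar\mu=(d-N-\mu_N,\dots,d-N-\mu_1)$. The flag
given by the order of vanishing at $b\in\C$ defines the Schubert cell $\Om_\mu(b)$,
of codimension $|\mu|$. The flag given by the degree defines the cell
$\Om_{\bar\mu}(\infty)$, of dimension $|\mu|$. For a commutative $\C$-algebra $R$,
the $R$-points of these cells are the $R$-submodules of $R[u]_{<d}$ which have a
basis $g_1,\dots,g_N$ of the form
\begin{align*}
g_i&=(u-b)^{d_i(\mu)}+\text{higher powers of $u-b$}&&\text{for }\Om_\mu(b),\\
g_i&=u^{d_i(\mu)}+\text{lower powers of $u$}&&\text{for }\Om_{\bar\mu}(\infty).
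\end{align*}
Exactly one such basis is \emph{normalized}, meaning that the exponent $d_j(\mu)$
does not occur in $g_i$ for $j\ne i$. Its remaining coefficients are affine
coordinates on the cell. The Wronskian of the basis begins with a nonzero number
times $(u-b)^{|\mu|}$ in the first case, and with a nonzero number times
$u^{|\mu|}$ in the second.

\begin{lem}\label{echelon}
Let $R$ be a commutative algebra of finite dimension over a field containing $\C$.
Let $X\subset R[u]_{<d}$ be an $R$-submodule with $\dim X\ge N\dim R$.
\begin{enumerate}
\item[(i)] If the degree of every nonzero element of $X$ is a root of $\chi_\mu$,
then $X$ is an $R$-point of $\Om_{\bar\mu}(\infty)$.
\item[(ii)] If the order at $b$ of every nonzero element of $X$ is a root of
$\chi_\mu$, then $X$ is an $R$-point of $\Om_\mu(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), consider the $R$-linear map $X\to R^N$ which takes the coefficients
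of $u^{d_1(\mu)},\dots,u^{d_N(\mu)}$. It is injective by hypothesis, hence
bijective by dimension. Let $g_i$ be the preimage of the $i$-th unit vector. Its
leading coefficient is one of these $N$ coefficients, so its leading term is
$u^{d_i(\mu)}$. In case (ii), use powers of $u-b$ and lowest terms.
\end{proof}

\subsection{Algebra $\Oc_\la$}
Write $d_i=d_i(\la)$, and let $\Oc_\la$ be the algebra of functions on
$\Om_{\bar\la}(\infty)$. It is the polynomial algebra in the $n$ coefficients
$f_{ij}$ of the normalized basis
\[
f_i(u)=u^{d_i}+\sum_{1\le j\le d_i,\ \chi_\la(d_i-j)\ne0}f_{ij}\,u^{d_i-j},
\qquad i=1,\dots,N.
\]
Set $\deg f_{ij}=j$. For given $i$, the omitted values of $j$ are $d_i-d_l$ with
$l>i$. Hence
\begin{equation}\label{charO}
\ch\Oc_\la=h_\la(q).
\end{equation}
The Wronskian of $f_1,\dots,f_N$ is invertible in $\Oc_\la((u^{-1}))$. So there is
a unique monic differential operator of order $N$ over this ring which kills
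$f_1,\dots,f_N$. We write it as
\[
\D^{\Oc}=\der^N+\sum_{i=1}^N\sum_{j\ge i}F_{ij}\,u^{-j}\der^{N-i},
\qquad F_{ij}\in\Oc_\la .
\]

\subsection{Algebra $\Oc_\Ll$}
Consider the scheme-theoretic intersection
\[
\Om_\Ll=\Om_{\bar\la}(\infty)\cap\Om_{\la^{(1)}}(b_1)\cap\dots\cap
\Om_{\la^{(k)}}(b_k),
\]
and let $\Oc_\Ll$ be its algebra of functions. By the description of $R$-points,
any other value of $d$ for which the cells are defined gives the same scheme.
Different sequences $\La$ give disjoint schemes, since different cells for one
flag are disjoint.

\begin{lem}\label{finite}
The scheme $\Om_\Ll$ is also the intersection of the closures of the cells. It is
a finite closed subscheme of $\Om_{\bar\la}(\infty)$.
\end{lem}

\begin{proof}
A point of all the closures lies in cells $\Om_{\bar\nu}(\infty)$ and
$\Om_{\nu^{(s)}}(b_s)$ with $\nu\subset\la$ and $\nu^{(s)}\supset\la^{(s)}$ as
Young diagrams. Counting the zeros of its Wronskian gives
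$n\ge|\nu|\ge\sum_s|\nu^{(s)}|\ge n$, so $\nu=\la$ and $\nu^{(s)}=\la^{(s)}$. As
each cell is open in its closure, the two intersections agree as schemes. A
projective scheme contained in an affine space is finite.
\end{proof}

Thus $\Oc_\Ll$ is a finite-dimensional quotient of $\Oc_\la$.

Let $\omega_\mu\in H^*(\Gr(N,d))$ be the class of the closure of $\Om_\mu(b)$. We
use the following standard facts, see \cite[Sections 7.1, 8.2, 14.7]{Fu}. For
$|\mu|=|\la|$, one has $\int\omega_{\bar\la}\,\omega_\mu=\delta_{\la\mu}$. The
product of $\omega_\mu$ with the divisor class $\omega_\square$ is the sum of the
$\omega_\nu$ with $\nu$ obtained from $\mu$ by adding a box. Finally, suppose that
subvarieties of $\Gr(N,d)$, with codimensions adding up to $\dim\Gr(N,d)$, meet in
finitely many points and are smooth at those points. Then their intersection
number is the length of their scheme-theoretic intersection.

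\begin{lem}\label{sum}
There are positive integers $c_\La$ such that
\[
\sum_\La c_\La\dim\Oc_\Ll=\sum_\La c_\La\dim\M_\Ll .
\]
\end{lem}

\begin{proof}
The product $V\otimes L_\mu$ decomposes by the same rule of adding a box. So for
$m\le n$,
\[
\omega_\square^m=\sum_{|\mu|=m}c_\mu\,\omega_\mu,\qquad
V^{\otimes m}\cong\bigoplus_{|\mu|=m}L_\mu^{\oplus c_\mu},
\]
with the same positive integers $c_\mu$. Put $c_\La=\prod_sc_{\la^{(s)}}$. By
Lemma~\ref{finite},
$\dim\Oc_\Ll=\int\omega_{\bar\la}\prod_s\omega_{\la^{(s)}}$. Hence the left-hand
side is $\int\omega_{\bar\la}\,\omega_\square^n=c_\la$. The right-hand side is
$\dim U=c_\la$.
\end{proof}

\section{Two isomorphisms}
\label{sec:iso}

\subsection{Algebras $\Oc_\la$ and $\B_\la$}
The next statement combines Theorems 5.3 and 5.6 of \cite{MTV1}.

\begin{thm}\label{cell}
There is an isomorphism of graded algebras $\tau\colon\Oc_\la\to\B_\la$ such that
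$\tau(F_{ij})=B_{ij}$. The $\B_\la$-module $\M_\la$ is free of rank one, with a
generator of degree $\sum_i(i-1)\la_i$. In particular, $\B_\la$ is also the image
of $\B$ in $\End(\M_\la)$.
\end{thm}

\begin{proof}
On $U\otimes\C[z]$, write $\D u^m=\sum_{r\ge0}\beta_r(m)\,u^{m-N-r}$. The element
$\beta_r(m)\in\B_\la$ is homogeneous of degree $r$, and $\beta_0(m)=\chi_\la(m)$
by Lemma~\ref{exp}.

Let $X$ be the kernel of $T$, or equivalently of $\D$, in $\A[u]_{<d}$. It is an
$\A$-module. If $\psi\in X$ has leading term $c\,u^m$, then $\chi_\la(m)\,c=0$, so
$m$ is a root of $\chi_\la$. By Proposition~\ref{poly} and Lemma~\ref{echelon},
$X$ is an $\A$-point of $\Om_{\bar\la}(\infty)$. Let
$\hat f_i=\sum_{j=0}^{d_i}\hat f_{ij}u^{d_i-j}$ be its normalized basis. The
equation $\D\hat f_i=0$ gives
\[
\chi_\la(d_i-j)\,\hat f_{ij}=-\sum_{l<j}\beta_{j-l}(d_i-l)\,\hat f_{il}.
\]
Here $\hat f_{i0}=1$, and $\hat f_{ij}=0$ if $j>0$ and $\chi_\la(d_i-j)=0$. By
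induction on $j$, each $\hat f_{ij}$ lies in $\B_\la$ and is homogeneous of degree
$j$. So $\tau(f_{ij})=\hat f_{ij}$ defines a graded homomorphism
$\tau\colon\Oc_\la\to\B_\la$.

The operator $\tau(\D^\Oc)-\D$ has order less than $N$ and kills
$\hat f_1,\dots,\hat f_N$, whose Wronskian is invertible in $\B_\la((u^{-1}))$.
Hence it is zero. Thus $\tau(F_{ij})=B_{ij}$, and $\tau$ is surjective.

Let $v\in\M_\la$ be a nonzero homogeneous vector of lowest degree, and let $J$ be
the kernel of the map
\[
\Oc_\la\to\M_\la,\qquad F\mapsto\tau(F)\,v .
\]
The coefficient of $\der^{N-1}$ in $\D$ is $-\sum_a(u-z_a)^{-1}$, so $\B_\la$
contains the power sums and hence all symmetric polynomials in $z$. No nonzero
symmetric polynomial kills $v$. Therefore $\Oc_\la/J$ contains $n$ algebraically
independent elements. A proper quotient of a polynomial algebra in $n$ variables
does not, so $J=0$. In particular, $\tau$ is injective. By Lemma~\ref{char} and
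\eqref{charO}, the subspace $\B_\la v$ has the same character as $\M_\la$, so it is
all of $\M_\la$.
\end{proof}

\subsection{Algebras $\Oc_\Ll$ and $\B_\Ll$}
Through $\tau$ and the projection $\B_\la\to\B_\Ll$, each space $\M_\Ll$ is an
$\Oc_\la$-module.

\begin{lem}\label{factor}
The surjection $\Oc_\la\to\B_\Ll$ factors through $\Oc_\Ll$.
\end{lem}

\begin{proof}
Put $R=\B_\Ll$. The surjection is an $R$-point $X$ of $\Om_{\bar\la}(\infty)$,
namely the free $R$-module spanned by the images of $\hat f_1,\dots,\hat f_N$.
Setting $z=p$ in the polynomial identities $T\hat f_i=0$, we see that $\D$ kills
$X$. By Lemma~\ref{exp}, the order at $b_s$ of any nonzero element of $X$ is a root
of $\chi_{\la^{(s)}}$. By Lemma~\ref{echelon}, $X$ is an $R$-point of each
$\Om_{\la^{(s)}}(b_s)$, and so of $\Om_\Ll$.
\end{proof}

\begin{prop}\label{cyclic}
The $\Oc_\la$-module $\M_\Ll$ is a quotient of $\M_\la$. In particular, it is
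cyclic.
\end{prop}

\begin{proof}
Let $\m\subset\C[z]$ be the maximal ideal of the point $p$, and let
$\Gamma=S_{n_1}\times\dots\times S_{n_k}$ be the stabilizer of $p$ in $S_n$. For
$r\ge0$, Taylor expansion at $p$ is a map of $\B_\la$-modules
\[
\M_\la=(U\otimes\C[z])^{S_n}\longrightarrow
Q_r=(U\otimes\C[z]/\m^{r+1})^\Gamma .
\]
It is surjective. Indeed, by the Chinese remainder theorem, an element of $Q_r$
lifts to some $\phi\in U\otimes\C[z]$ which vanishes to order $r+1$ at the other
points of the orbit $S_np$. Then $|\Gamma|^{-1}\sum_{\si\in S_n}\si\phi$ is an
invariant lift.

The powers of $\m$ filter $Q_r$ by submodules, with successive quotients
$(U\otimes\m^j/\m^{j+1})^\Gamma$, $0\le j\le r$. In the variables $z_a-p_a$, the
space $\bigoplus_j(V^{\otimes n}\otimes\m^j/\m^{j+1})^\Gamma$ is
$\otimes_s\V^S_{n_s}$. As $z_a$ acts on $\m^j/\m^{j+1}$ by the number $p_a$, the
series $g(u)$ acts in the $s$-th factor as $g/(u-b_s)$. Applying \eqref{decomp} to
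each factor and taking singular vectors of weight $\la$, we obtain
\begin{equation}\label{gr}
\bigoplus_{j\ge0}\,(U\otimes\m^j/\m^{j+1})^\Gamma\;\cong
\bigoplus_{\La'=(\mu^{(1)},\dots,\mu^{(k)})}
\M_{\La',\la}\otimes\bigl(\M_{\mu^{(1)}}\otimes\dots\otimes\M_{\mu^{(k)}}\bigr).
\end{equation}
On the right, $\B$ acts on the factor $\M_{\La',\la}$ only, and $j$ is the degree in
the factor in parentheses.

Take $r$ to be the lowest degree occurring in $\otimes_s\M_{\la^{(s)}}$. By
Lemma~\ref{char}, the component of this degree is one-dimensional. So $Q_r$ has a
filtration in which one factor is $\M_\Ll$ and all the others are of the form
$\M_{\La',\la}$ with $\La'\ne\La$. By Lemma~\ref{factor}, the first is supported on
$\Om_\Ll$, and the others are supported away from $\Om_\Ll$. Taking generalized
eigenspaces is an exact functor on finite-dimensional $\Oc_\la$-modules. Hence the
sum of the generalized eigenspaces of $Q_r$ at the points of $\Om_\Ll$ is
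isomorphic to $\M_\Ll$. It is a direct summand of $Q_r$, and so a quotient of
$\M_\la$, which is cyclic by Theorem~\ref{cell}.
\end{proof}

The \emph{coregular representation} of a finite-dimensional commutative algebra $R$
is the dual space $R^*$, with the action dual to multiplication. We can now prove
the theorem of Mukhin, Tarasov and Varchenko.

\begin{thm}\label{main}
Let $\la,\la^{(1)},\dots,\la^{(k)}$ be partitions with $|\la|=\sum_s|\la^{(s)}|$,
and let $b_1,\dots,b_k$ be distinct complex numbers. The assignment
$F_{ij}\mapsto B_{ij}$ defines an isomorphism of algebras $\Oc_\Ll\to\B_\Ll$. Under
this isomorphism, the module
$\M_\Ll=\bigl(\otimes_sL_{\la^{(s)}}(b_s)\bigr)^\sing_\la$ is isomorphic to the
coregular representation of $\Oc_\Ll$, and also to the regular representation.
\end{thm}

\begin{proof}
The case $|\la|=0$ is trivial. Otherwise, Lemma~\ref{factor} and
Proposition~\ref{cyclic} give surjections
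\[
\Oc_\Ll\longrightarrow\B_\Ll\longrightarrow\M_\Ll ,
\]
where the first is induced by $\tau$ and the second is the action on a cyclic
vector. So $\dim\Oc_\Ll\ge\dim\M_\Ll$ for every $\La$. By Lemma~\ref{sum}, all these
inequalities are equalities. Hence both maps are bijective, and $\M_\Ll$ is the
regular representation.

Consider the bilinear form on $V^{\otimes n}$ for which the standard basis is
orthonormal. It is positive definite on real vectors and $\M_\Ll$ is defined over
$\R$, so it is nondegenerate on $\M_\Ll$. The transpose of a permutation is its
inverse, so the operators $A_I$ are symmetric. By Lemma~\ref{capelli}, the $B_{ij}$
are symmetric too. Thus the module $\M_\Ll$ is isomorphic to its dual, which is the
coregular representation.
\end{proof}

\begin{rem}
The equality $\dim\Oc_\Ll=\dim\M_\Ll$ is an input in \cite{MTV1}. Here it has been
deduced from the case of one box. For a different geometric explanation of it, see
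\cite{Bk}.
\end{rem}

\section{Applications}
\label{sec:app}

We indicate how the remaining principal results of \cite{MTV1} follow.

\subsection{Spectrum and transversality}

\begin{cor}\label{real}
The algebra $\B_\Ll$ is a maximal commutative subalgebra of $\End(\M_\Ll)$. Its
eigenspaces are one-dimensional and correspond bijectively to the points of
$\Om_\Ll$. If $b_1,\dots,b_k$ are real, then $\B_\Ll$ has simple spectrum, and
$\Om_\Ll$ is a transversal intersection of $\dim\M_\Ll$ real points.
\end{cor}

\begin{proof}
A commutative algebra is its own commutant in the regular representation, and its
eigenvectors in the coregular representation are the multiples of its characters.
This gives the first two statements.

For real $b_s$, the $B_{ij}$ act on $\M_\Ll$ as commuting real symmetric operators.
So $\Oc_\Ll$ is a product of $\dim\M_\Ll$ copies of $\C$, and the $F_{ij}$ take real
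values on $\Om_\Ll$. Each point of $\Om_\Ll$ is then the kernel of a real
differential operator, and so has a basis of real polynomials.
\end{proof}

\subsection{Fibers of Wronski map}
The Weyl module $W_m(b)$ is the $\gln[t]$-module generated by a vector $w$ subject
to
\[
e_{ii}(u)\,w=\frac{\delta_{1i}\,m}{u-b}\,w\quad\text{for all $i$},\qquad
e_{ij}(u)\,w=0=e_{ji}^{\,m\delta_{1i}+1}w\quad\text{for $i<j$}.
\]
Put $W=\otimes_sW_{n_s}(b_s)$. In this subsection only, we quote two facts from
\cite{CP}, \cite{CL}. First, $\dim W=N^n$. Second, $W$ maps onto every
finite-dimensional $\gln[t]$-module generated by a vector $v$ with $e_{ij}(u)v=0$
for $i<j$ and $e_{ii}(u)v=\delta_{1i}\sum_sn_s(u-b_s)^{-1}v$.

Let $\bar\Oc_\la$ be the quotient of $\Oc_\la$ by the relations stating that the
monic Wronskian of $f_1,\dots,f_N$ equals $\prod_s(u-b_s)^{n_s}$. It is the algebra
of functions on a scheme-theoretic fiber of the Wronski map.

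\begin{cor}\label{weyl}
The assignment $F_{ij}\mapsto B_{ij}$ identifies $\bar\Oc_\la$ with the image of
$\B$ in $\End(W^\sing_\la)$, and $W^\sing_\la$ is the regular representation of
$\bar\Oc_\la$.
\end{cor}

\begin{proof}
Identify the weight subspaces of $\V_n^S$ with rings of polynomials symmetric in $N$
groups of variables, as in the proof of Lemma~\ref{char}. This shows that $\V_n^S$
is free of rank $N^n$ over $\C[z]^{S_n}$. Let $v$ be the $n$-th tensor power of the
highest weight vector of $V$. Products of the $e_{i1}\otimes t^r$ with $i>1$,
applied to $v$, span the polynomials not involving the first group. The elements
$\sum_ie_{ii}\otimes t^r$ act as the power sums in all variables. Hence $v$
generates $\V_n^S$. If $J_p\subset\C[z]^{S_n}$ is the ideal of the point $p$, the
two quoted facts now give $W\cong\V_n^S/J_p\V_n^S$. So
$W^\sing_\la\cong\M_\la/J_p\M_\la$.

The coefficients of $\der^{N-1}$ in $\D^\Oc$ and $\D$ are minus the logarithmic
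derivatives of the Wronskian and of $P$, respectively. So $\tau$ maps the monic
Wronskian to $P(u)$, and induces an isomorphism
$\bar\Oc_\la\to\B_\la/J_p\B_\la$. It remains to apply Theorem~\ref{cell}.
\end{proof}

\end{document}
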